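\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conjecture}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\sR}{\mathsf R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sG}{\mathsf G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\M}{\mathrm M}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

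\begin{document}
\title{A lower bound for the stability threshold of Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 32Q20, 14M10}

\begin{abstract}
Every smooth Fano complete intersection is expected to be K-semistable, that is, to have stability threshold $\delta\geq1$. We prove that such a variety, of dimension $n$, index $r$ and multidegree $(d_1,\dots,d_c)$, satisfies $\delta\geq\frac{r-1}{r}\cdot\frac{n+1}{n+\gamma}$, where $\gamma=\sum(1-1/d_j)$. There is no generality assumption, and no restriction on the index or the codimension. The bound also holds for a K-unstable singular complete intersection which is smooth along its optimal destabilising centre. The proof places the optimal degeneration inside a limit of the ambient affine space, and uses the limits of the constant vector fields.
\end{abstract}
\maketitle

\section{Introduction}

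Complete intersections in complex projective space are the most basic Fano manifolds, but it is still not known whether all of them carry K\"ahler-Einstein metrics. The obstruction is measured by the stability threshold $\delta(X)$ of \cite{FO,BJ}. A Fano variety is K-semistable exactly when $\delta(X)\geq1$, and K-stable exactly when $\delta(X)>1$ \cite{LXZ}. The following is a folklore conjecture (see \cite{CDD}, and \cite[Problem 6]{XZ} for hypersurfaces).

\begin{conjecture}\label{conj}
Every smooth Fano complete intersection, other than a linear space or a quadric, is K-stable.
\end{conjecture}

Campo, DeVleming and Duarte Guerreiro \cite{CDD} proved this for the general member of each family. The results covering all smooth members restrict the codimension, the degrees or the index. They include intersections of two quadrics \cite{AGP,SS}, complete intersections of index one and codimension at most $n/10$ \cite{Zhuang}, and hypersurfaces of small index \cite{AZ1,AZ2}. Cubic hypersurfaces follow from \cite{SS} and the recent preprint \cite{OAI} on the volume gap. See \cite{Hu,LiuXu} for further classes. In arbitrary multidegree, cutting by hyperplanes as in \cite{AZ1} gives a lower bound for $\delta$ with the degree of $X$ in the denominator, and the degree is exponential in the codimension.

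We do not prove Conjecture \ref{conj}. Our main result is a lower bound for every smooth member of every family, which stays within a small constant factor of the expected value $1$ as soon as the index is not small.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^{n+c}$ be a smooth Fano complete intersection of dimension $n\geq2$, index $r$ and multidegree $(d_1,\dots,d_c)$, with $c\geq 1$ and all $d_j\geq2$. Put $\gamma=\sum_j(1-1/d_j)$. Then
\begin{equation}\label{eq:main}
\delta(X)\ \geq\ \frac{r-1}{r}\cdot\frac{n+1}{n+\gamma}.
\end{equation}
\end{theorem}

Note that $\gamma<c$ whatever the degrees are, and that $\gamma=c/2$ for intersections of quadrics. There is also a version which does not involve $n$ or $c$.

\begin{cor}\label{cor:main}
If moreover all $d_j\geq d$, then $\delta(X)\geq\frac{r-1}{r}\cdot\frac{d}{d+1}$. Hence, for every $t$ smaller than this number, there is a K\"ahler form $\omega\in c_1(X)$ with $\mathrm{Ric}(\omega)>t\omega$.
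\end{cor}

We use smoothness only along one subvariety. If $\delta(X)<1$, then $\delta(X)$ is computed by a divisorial valuation \cite{LXZ}, and we call its centre on $X$ an \emph{optimal destabilising centre}.

\begin{theorem}\label{thm:local}
Let $X$ be as in Theorem \ref{thm:main}, but allow klt singularities. Suppose that $\delta(X)<1$ and that $X$ is smooth along an optimal destabilising centre. Then \eqref{eq:main} holds.
\end{theorem}

We now outline the proof. Let $Y$ be the affine cone over the optimal degeneration of $X$. Let $\fa$ be the ideal on $Y$ generated by the coordinates of the destabilising centre, and put $\theta=r\delta(X)/(n+1)$.
\begin{enumerate}[(1)]
\item Optimality gives $r(1-\delta(X))\leq(1-\theta)\lct(Y,\fa)$ (Corollary \ref{cor:lct}).
\item The cone $Y$ is a complete intersection in a limit of the ambient affine space. On a suitable such limit, the constant vector fields induce a foliation of $Y$, of some rank $q$, whose general leaves are affine spaces (Proposition \ref{prop:ambient}).
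\item Testing optimality with the degree along the leaves gives $(1-\theta)q\leq\theta\gamma$ (Lemmas \ref{lem:test} and \ref{lem:upper}).
\item If $\lct(Y,\fa)>q+1$, a depth argument yields a positivity property of the foliation, which makes the test in (3) fail (Propositions \ref{prop:lift}--\ref{prop:count}). Hence $\lct(Y,\fa)\leq q+1$.
\end{enumerate}

The paper is organised as follows. In section \ref{sec:optimal} we recall optimal degenerations and state their minimising property on the cone. In section \ref{sec:fields} we construct and study the foliation. In section \ref{sec:proofs} we prove the results above, give examples, and explain what is missing for Conjecture \ref{conj}.

\begin{rmk}
Step (4) adapts three known techniques. Lifting forms to the ambient space with a Koszul resolution is the method used for the stability of tangent bundles of complete intersections \cite{Sub,PW}. Our use of Siu's inequality follows the orthogonality estimate of \cite{BDPP}. Refining a linear series along general hypersurfaces is as in \cite{LM,AZ1}.
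\end{rmk}

\section{Optimal degenerations and valuations on their cones}\label{sec:optimal}

We work over $\CC$. Put $N=n+c+1$, $m=n+1$ and $e=\sum_j(d_j-1)$, so that $r=m-e$. Let $P=\CC[x_1,\dots,x_N]$, and let $R=P/(f_1,\dots,f_c)$ be the homogeneous coordinate ring of $X$.

\begin{dfn}
Let $\sG=\bigoplus_p\sG_p$ be a graded domain such that $\dim\sG_p$ is asymptotic to a positive multiple of $p^{a-1}$. The \emph{mass} of a linearly bounded valuation $\eta$ on $\sG$ is
$$\M(\eta)=\lim_{p\to\infty}\frac{a}{p\dim\sG_p}\,\max\sum_i\eta(g_i),$$
where the maximum is over the bases $(g_i)$ of $\sG_p$.
\end{dfn}

The maximum is attained by any basis compatible with the filtration defined by $\eta$. For a divisorial valuation $v$ on $X$, regarded as a valuation on $R$, the expected vanishing order with respect to $-K_X$ is $\frac rm\M(v)$. Thus
$$\theta:=\frac{r\,\delta(X)}{m}=\inf_v\frac{A_X(v)}{\M(v)},$$
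where $A_X$ is the log discrepancy. Until the end of section \ref{sec:fields} we assume that $X$ is klt and $\delta(X)<1$. Then $0<\theta<1$, and we put
$$\sigma=r-m\theta=r(1-\delta(X)).$$

\begin{theorem}[\cite{LXZ,BLZ}]\label{thm:LXZ}
Let $X$ be a klt Fano variety with $\delta(X)\leq1$. Then $\delta(X)$ is computed by $v=\ord_E$ for some prime divisor $E$ over $X$. Any such $v$ induces a special test configuration, whose central fibre $X_0$ is a klt Fano variety with $\delta(X_0)=\delta(X)$.
\end{theorem}

Fix such a $v$, let $Z\subset X$ be its centre, and write
$$\sR=\gr_vR=\bigoplus_{p,\lambda\geq0}\sR_{p,\lambda},\qquad Y=\Spec\sR.$$
We call $p$ the degree and $\lambda$ the weight. A general hyperplane section of $X$ extends to a $\QQ$-Cartier Weil divisor on the test configuration. Let $H_0$ be its restriction to $X_0$. By \cite[Corollary 5.25]{KM} and Kawamata-Viehweg vanishing, $\sR=\bigoplus_pH^0(X_0,pH_0)$. Since $-K_{X_0}\sim rH_0$, the cone $Y$ is klt, and $\omega_Y$ has a bihomogeneous generator $\Omega$. Its degree is $r$ and its weight is $A_X(v)$.

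The weight zero part $S=\bigoplus_p\sR_{p,0}$ is the homogeneous coordinate ring of $Z$. Let $\fa\subset\sR$ be the ideal generated by $S_1$.

We will need valuations which have no centre on $Y$. For any divisorial valuation $\eta=k\ord_G$ of $\CC(Y)$, we set $A(\eta)=k(1+\ord_G\Omega)$ and $\eta(\fa)=\min_{x\in S_1}\eta(x)$. When $\eta$ has a centre on $Y$, these are the usual log discrepancy and order.

\begin{lemma}\label{lem:star}
Let $\eta$ be a $\ZZ$-valued divisorial valuation of $\CC(Y)$, invariant under the torus given by the bigrading. Then
$$A(\eta)\geq\theta\,\M(\eta)+\sigma\,\eta(\fa).$$
\end{lemma}

\begin{proof}
For integers $k_1,k_2$, twist $\eta$ by adding $k_1p+k_2\lambda$ to its values on $\sR_{p,\lambda}$. This adds $k_1r+k_2A_X(v)$ to $A(\eta)$, adds $k_1m+k_2\M(v)$ to $\M(\eta)$, and adds $k_1$ to $\eta(\fa)$. Since $r=\theta m+\sigma$ and $A_X(v)=\theta\M(v)$, the inequality is unaffected.

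The ring $\sR$ is generated by $S_1$ and finitely many elements of positive weight. Taking $k_1=-\eta(\fa)$ and $k_2\gg0$, we may therefore assume that $\eta\geq0$ on $\sR$ and that $\eta(x)=0$ for some $x\in S_1$. The open set $\{x\neq0\}\subset Y$ is the product of $\CC^*$ and an open subset of $X_0$. So $\eta$ is pulled back from a divisorial or trivial valuation on $X_0$, with the same log discrepancy and the same mass. The inequality now follows from $\delta(X_0)=\delta(X)$.
\end{proof}

On a klt variety, the log canonical threshold of an ideal is at most the codimension of its zero locus. This follows from \cite[Theorem 18.22]{FA}, and we will use it several times.

\begin{cor}\label{cor:lct}
We have $\sigma\leq(1-\theta)\lct(Y,\fa)$.
\end{cor}

\begin{proof}
Let $\eta$ be a torus-invariant divisorial valuation computing $\lct(Y,\fa)$, and let $k\geq\lct(Y,\fa)$ be the codimension of $V(\fa)$. As $\sR$ is Cohen-Macaulay, it is a free module over the polynomial ring generated by $k$ general elements of $S_1$. Bases made of monomials times module generators give $\M(\eta)\geq k\,\eta(\fa)$. By Lemma \ref{lem:star}, $\lct(Y,\fa)\geq\theta k+\sigma\geq\theta\lct(Y,\fa)+\sigma$.
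\end{proof}

Finally, we record two facts about Newton-Okounkov bodies, for rings which need not be finitely generated.

\begin{lemma}\label{lem:NO}
Let $\sG$ be a graded domain with $\sG_0=\CC$ and $\sG_1\neq0$. Suppose that $\Frac\sG$ is finitely generated of transcendence degree $a$, and that $\dim\sG_p=O(p^{a-1})$.
\begin{enumerate}[(i)]
\item The limit $\vol(\sG)=\lim(a-1)!\dim\sG_p/p^{a-1}$ exists and is positive. If $\sG$ is an increasing union of graded subalgebras with the same fraction field, their volumes tend to $\vol(\sG)$.
\item Let $\nu$ be a $\ZZ^a$-valued valuation on the homogeneous elements of $\sG$, with one-dimensional leaves, whose first coordinate is the degree $p$. Let $\psi$ be a linear form with $\psi\geq-\varepsilon p$ and $\sup\psi/p\geq1$ on the values of $\nu$. Then the average of $a\psi/p$ over $\nu(\sG_p\setminus0)$ has a limit, which is at least $1-a\varepsilon$.
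\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{KK}, the sets $\frac1p\nu(\sG_p\setminus0)$ become equidistributed in a convex body of dimension $a-1$, whose volume computes $\vol(\sG)$. The bodies of the subalgebras exhaust its interior, which gives (i). For (ii), the mean of an affine function on a convex body of dimension $a-1$ is at least $\frac1a\max+\frac{a-1}{a}\min$.
\end{proof}

\section{Vector fields on the limit of the ambient space}\label{sec:fields}

There are many ways of extending $v$ to the polynomial ring $P$. If we give the equations a very large weight, we obtain the product $Y\times\CC^c$, which carries no information. We use the smallest possible weight instead.

\begin{prop}\label{prop:ambient}
There are a rational number $\tau>0$ and a finitely generated normal domain $\sP$, bigraded by degree and by non-negative rational weights, with the following properties.
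\begin{enumerate}[(i)]
\item There is a regular sequence $f_j\in\sP_{d_j,\tau}$, $1\leq j\leq c$, with $\sP/(f_1,\dots,f_c)=\sR$. In particular, $\sP$ has the Hilbert function of $P$, and its weight zero part is $S$.
\item There are commuting derivations $\partial_1,\dots,\partial_N$ of $\sP$, of degree $-1$ and weight $-\tau$, such that $\partial_af_j=(\partial f_j/\partial x_a)|_Z\in S$.
\item There is no bigraded subring $\sR'$, killed by all the $\partial_a$, such that $\sP$ is the polynomial ring $\sR'[f_1,\dots,f_c]$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose bihomogeneous generators $y_i$ of $\sR$, a finite set of bihomogeneous relations $Q$ defining $\sR$, and monomials $u_\alpha$ in the $y_i$ which form a basis of $\sR$. Write $\mathrm{wt}$ for their weights. By \emph{lifts} we mean homogeneous elements $\tilde y_i\in P$ whose images in $R$ have initial forms $y_i$.

Given lifts, the monomials $\tilde u_\alpha$ map to a basis of $R$ compatible with $v$, and the products $\tilde u_\alpha f^\beta$ form a basis of $P$. For $s>0$ define
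$$w_s\Big(\sum c_{\alpha\beta}\,\tilde u_\alpha f^\beta\Big)=\min_{c_{\alpha\beta}\neq0}\big(\mathrm{wt}(u_\alpha)+s|\beta|\big).$$
Call $s$ \emph{admissible} if, for some lifts,
\begin{equation}\label{eq:adm}
w_s\big(Q(\tilde y)\big)\geq\mathrm{wt}(Q)\quad\text{and}\quad w_s(\partial\tilde y_i/\partial x_a)\geq\mathrm{wt}(y_i)-s\qquad\text{for all }Q,i,a.
\end{equation}
The terms of $Q(\tilde y)$ with $\beta=0$ have weight strictly larger than $\mathrm{wt}(Q)$. Hence every large $s$ is admissible.

Suppose that \eqref{eq:adm} holds. We can write a monomial in the $y_i$ as a combination of the $u_\alpha$ plus multiples of the relations. Substitute the lifts and expand each $Q(\tilde y)$. Every new term then has either larger weight, or the same weight and larger $|\beta|$. In a fixed degree this process stops. So a monomial in the $\tilde y_i$ and the $f_j$ has $w_s$ at least equal to its weight.

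It follows that $w_s$ defines a multiplicative filtration. The associated graded ring has basis $u_\alpha f^\beta$ and satisfies (i) with $s$ in place of $\tau$. It is a normal domain because $\sR$ is one. By \eqref{eq:adm} and the Leibniz rule, $\partial/\partial x_a$ lowers $w_s$ by at most $s$, which gives (ii).

Differentiating down to a constant shows that $\mathrm{wt}(y_i)\leq s\deg y_i$. Since $v$ is non-trivial, the admissible numbers are bounded away from $0$. For given lifts, \eqref{eq:adm} is a finite set of inequalities $ks\geq k'$, where $k,k'$ are integers and $k$ is non-negative and bounded independently of the lifts. Hence there is a smallest admissible number $\tau$, and it is rational. Put $\sP=\gr_{w_\tau}P$.

Suppose that $\sP=\sR'[f_1,\dots,f_c]$ as in (iii). Then $\sR'\cong\sR$, and we can choose new lifts with initial forms in $\sR'$. They define the same filtration $w_\tau$. For these lifts all the inequalities \eqref{eq:adm} are strict at $s=\tau$, contradicting the minimality of $\tau$.
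\end{proof}

From now on we assume that $X$ is smooth along $Z$. Put $W=\Spec\sP$, and write $\fa$ also for the ideal of $\sP$ generated by $S_1$. Let $V=\CC^N$ act on $\sP$ through the $\partial_a$. These derivations are locally nilpotent because they lower the degree, and they kill $S$ because they lower the weight.

The Jacobian matrix $(\partial_af_j)$ has rank $c$ at every point of $Z$. On $U=W\setminus V(\fa)$ it therefore gives an exact sequence of vector bundles
\begin{equation}\label{eq:syz}
0\longrightarrow\mathcal E\longrightarrow V\otimes\OO\longrightarrow\bigoplus_j\OO(d_j-1)\longrightarrow0,
\end{equation}
pulled back from $Z$. Let $h\in S$ be a non-zero maximal minor of the Jacobian matrix. Over $S_h$ we can split \eqref{eq:syz}, and we obtain commuting locally nilpotent derivations $D_1,\dots,D_c$ of $\sP_h$ with $D_if_j=\delta_{ij}$. Their common kernel maps isomorphically to $\sR_h$, and the slice theorem \cite{Fre} gives
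\begin{equation}\label{eq:product}
\sP_h=\sR_h[f_1,\dots,f_c].
\end{equation}
The sections of $\mathcal E$ over $S_h$ kill the $f_j$, and act on $\sR_h$ by commuting locally nilpotent derivations.

\begin{dfn}
Let $q$ be the generic rank of the vector fields on $Y$ given by $\mathcal E$. By \eqref{eq:product}, the vector fields on $W$ given by $V$ have generic rank $\ell=q+c$.
\end{dfn}

By the slice theorem again, inverting the non-zero invariants turns $\sR_h$ into a polynomial ring $F'[t_1,\dots,t_q]$ over a field. The sections of $\mathcal E$ span the same space over $F'$ as the $\partial/\partial t_i$. Let $\deg_{\mathcal E}$ be the total degree in the $t_i$.

In the same way, let $B\subset\sP$ be the ring of $V$-invariants and let $F=\Frac B$. Then $\sP\otimes_BF$ is a polynomial ring in $\ell$ variables over $F$, with total degree $\deg_V$. Put
$$\rho_Y=-\M(-\deg_{\mathcal E}),\qquad \rho_W=-\M(-\deg_V),$$
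where the masses are computed on $\sR$ and on $\sP$ respectively.

\begin{lemma}\label{lem:test}
We have $q\leq\theta\rho_Y$.
\end{lemma}

\begin{proof}
We may assume $q\geq1$. The valuation $\eta=-\deg_{\mathcal E}$ is the order along the hyperplane at infinity of $\mathbb A^q_{F'}$. It is torus-invariant, and $\eta(\fa)=0$. The form $\Omega$ has no zeros or poles on $\mathbb A^q_{F'}$, so it is the product of $dt_1\wedge\dots\wedge dt_q$ and a top form of $F'$. Thus $A(\eta)=-q$, and we apply Lemma \ref{lem:star}.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $\rho_Y+\sum_j1/d_j\leq\rho_W\leq\ell$.
\end{lemma}

\begin{proof}
Filter $\sP$ by the powers of the ideal $(f_1,\dots,f_c)$, and refine by a monomial order. The graded pieces are the spaces $\sR f^\beta$. If $g\in\sP$ has leading term $\bar gf^\beta$, then $\bar g$ is the coefficient of $f^\beta$ in \eqref{eq:product}, so $\deg_Vg\geq\deg_{\mathcal E}\bar g+|\beta|$. Now sum over a basis of $\sP_p$ compatible with both this filtration and $\deg_V$. On the graded ring $\sR[f_1,\dots,f_c]$, the function $\deg_{\mathcal E}$ contributes $\rho_Y$ to the mass, and $\beta_j$ contributes $1/d_j$. This is the first inequality.

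For the second, renumber so that $\partial_1,\dots,\partial_\ell$ are generically independent. Write $\sP\otimes_BF=F[z_1,\dots,z_\ell]$ with $\partial_i=\partial/\partial z_i$. Fix a monomial order refining the total degree, and let $n(p,\alpha)$ be the dimension of the graded piece of $\sP_p$ with leading exponent $\alpha$. If $\alpha_i\geq k$, then $\partial_i^k$ embeds this piece in the piece of $\sP_{p-k}$ whose exponent has $\alpha_i$ lowered by $k$. Therefore
$$\sum_\alpha\alpha_i\,n(p,\alpha)\leq\sum_{k\geq1}\dim\sP_{p-k}=\frac pN\dim\sP_p.$$
Summing over $i$ gives $\rho_W\leq\ell$.
\end{proof}

In the rest of this section we improve the bound $\rho_W\leq\ell$ under the assumption
\begin{equation}\label{eq:hyp}
\lct(Y,\fa)>q+1.
\end{equation}
Inversion of adjunction \cite[Theorem 5.50]{KM}, applied to $f_1,\dots,f_c$ in turn, shows that $W$ is klt with $\lct(W,\fa)>q+1$. This holds near the vertex, and hence everywhere by homogeneity. In particular $V(\fa)$ has codimension at least $2$ in $W$.

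\begin{lemma}\label{lem:q}
If \eqref{eq:hyp} holds, then $q\geq1$.
\end{lemma}

\begin{proof}
If $q=0$, the local vector fields $D_j$ do not depend on the splitting of \eqref{eq:syz}. They glue on $U$, and extend to $W$ by normality. They commute, have negative degree, and satisfy $D_if_j=\delta_{ij}$. So $\sP=\sR'[f_1,\dots,f_c]$, where $\sR'$ is their common kernel. Each $\partial_a$ is a combination of the $D_j$, and this contradicts Proposition \ref{prop:ambient} (iii).
\end{proof}

Let $F_0\subset F$ be the field of homogeneous fractions of degree zero. Its transcendence degree is $b=N-\ell-1$. It contains $\CC(Z)$, so $b\geq1$ when \eqref{eq:hyp} holds. Let $M$ be the image of $V\otimes F_0$ in the derivations of $\Frac\sP$, and let $K\subset M$ be the subspace killing all the $f_j$. They have dimensions $\ell$ and $q$ over $F_0$, and $K$ is spanned by the sections of $\mathcal E$.

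Let $K''$ be a quotient of $K$ of dimension $k\geq1$. The image of $\bigwedge^k\mathcal E$ in $\det K''\otimes_{F_0}\Frac\sP$ is a sheaf of rank one on $U$. Its reflexive hull extends to a divisorial sheaf $L$ on $W$. We grade $L$ by placing $V$ and $\det K''$ in degree zero.

\begin{prop}\label{prop:lift}
If \eqref{eq:hyp} holds, then some non-zero element $\Pi\in\det K''$ is a global section of $L$.
\end{prop}

\begin{proof}
We first show that $H^i(U,L)=0$ for $1\leq i\leq q$. Since $W$ is klt, by \cite{BCHM} there is a small projective morphism $\pi\colon W^+\to W$ such that the transform $L^+$ of $L$ is $\QQ$-Cartier and $\pi$-ample. Then $W^+$ is klt, and $L^+$ is Cohen-Macaulay \cite[Corollary 5.25]{KM}. Kawamata-Viehweg vanishing gives $R^i\pi_*L^+=0$ for $i>0$. As $W$ is affine, we obtain
$$H^i(U,L)=H^i(\pi^{-1}U,L^+)=H^{i+1}_{\pi^{-1}V(\fa)}(W^+,L^+)\qquad(i\geq1).$$
The morphism $\pi$ is crepant, so $\lct(W^+,\fa)>q+1$. Hence $\pi^{-1}V(\fa)$ has codimension at least $q+2$, and the last group vanishes for $i\leq q$.

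Write $\mathcal J=\bigoplus_j\OO(1-d_j)$. The dual of \eqref{eq:syz} gives a locally split resolution on $U$:
$$0\to\Sym^k\mathcal J\to\Sym^{k-1}\mathcal J\otimes V^\vee\to\dots\to\OO\otimes{\textstyle\bigwedge^k}V^\vee\to{\textstyle\bigwedge^k}\mathcal E^\vee\to0.$$
Tensor it with $L$. All terms but the last become sums of copies of $L$, and $k\leq q$. By the vanishing just proved, the natural non-zero map $\bigwedge^k\mathcal E\to L$ extends to $\OO\otimes\bigwedge^kV\to L$ on $U$. We may take the extension to preserve degrees. So $L$ has a non-zero section of degree zero on $U$, and hence on $W$.

The sheaf $L$ is the reflexive hull of a fractional ideal generated by elements of $F$. Thus the $\partial_a$ act locally nilpotently on its sections. Applying them repeatedly, we reach a non-zero invariant section of degree at most zero. Multiplying by a power of a non-zero element of $S_1$ gives $\Pi$.
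\end{proof}

The normal domain $B$ need not be finitely generated, so we approximate it. The ring $\sP$ contains a polynomial ring over $B$ in $\ell$ homogeneous variables. Hence $\dim B_p=O(p^b)$, and Lemma \ref{lem:NO} applies to $B$. Write $B$ as an increasing union of finitely generated normal graded subrings $B'\supset S$ with fraction field $F$. For each $B'$, the variety $T=\Proj B'$ carries an ample $\QQ$-divisor $H$ with
$$B'_p=H^0(T,\lfloor pH\rfloor),$$
and $H^b\to\vol(B)$ as $B'$ grows.

Outside a subset of codimension two in $T$, the rational map $T\dashrightarrow Z$ is a morphism. Let $H_Z$ be the pullback of the hyperplane class. Since $S\subset B'$, the class $H-H_Z$ is effective. Again outside codimension two, $M$ defines a quotient bundle $\mathcal M$ of $V\otimes\OO_T$, and we have an exact sequence of vector bundles
\begin{equation}\label{eq:KM}
0\longrightarrow\mathcal K\longrightarrow\mathcal M\longrightarrow\bigoplus_j\OO\big((d_j-1)H_Z\big)\longrightarrow0.
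\end{equation}
Here $\mathcal K$ is the image of the pullback of $\mathcal E$, and its generic fibre is $K$.

\begin{prop}\label{prop:slope}
Assume \eqref{eq:hyp}, and let $\varepsilon>0$. If $B'$ is large enough, then $H_Z\cdot H^{b-1}\geq(1-\varepsilon)H^b$, and every torsion-free quotient $\mathcal K''$ of $\mathcal K$ satisfies $c_1(\mathcal K'')\cdot H^{b-1}\geq-\varepsilon H^b$.
\end{prop}

\begin{proof}
Let $\mathcal M''$ be the quotient of $\mathcal M$ by the kernel of $\mathcal K\to\mathcal K''$. Choose a resolution $\widetilde T\to T$ on which the map to $Z$ is a morphism and $\mathcal M''$ becomes a quotient bundle of $V\otimes\OO$. Then $\mathcal K''$ becomes a quotient bundle of $\mathcal E$. The divisors $H_Z$ and
$$D=\det\mathcal M''=\det\mathcal K''+eH_Z$$
are nef on $\widetilde T$.

Let $\Pi$ be as in Proposition \ref{prop:lift}. We claim that, for sufficiently divisible positive integers $p$ and $a$, multiplication by $\Pi^a$ gives an injection
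\begin{equation}\label{eq:inject}
H^0\big(\widetilde T,(p+ae)H-aD\big)\hookrightarrow B_p.
\end{equation}
Let $G$ be a prime divisor of $W$, and work near the centre on $\widetilde T$ of the restriction of $\ord_G$ to $F_0$. There $(p+ae)H$ is generated by some $g\in B'_{p+ae}$, and $H_Z$ by some $x\in S_1$. The bundle $\det\mathcal K''$ is generated by the image $\xi$ of a local section of $\bigwedge^k\mathcal E$ on $Z$. Since $G\not\subset V(\fa)$, we have $\ord_G(x)=0$, and $\xi$ generates $L$ at the generic point of $G$.

A section $s$ in \eqref{eq:inject} is a regular function times $g\,x^{-ae}\xi^{-a}$ near this centre. Hence $\ord_G(s\Pi^a)\geq0$. This holds for every $G$, so $s\Pi^a\in\sP\cap F=B$. The claim follows.

Put $\nu=D\cdot H^{b-1}/H^b$ and $t=a/p$. Siu's inequality \cite[Theorem 2.2.15]{Laz} says that $\vol(D_1-D_2)\geq D_1^b-bD_1^{b-1}\cdot D_2$ for nef $D_1,D_2$. Together with \eqref{eq:inject} it gives
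$$(1+te)^b-bt(1+te)^{b-1}\nu\leq\frac{\vol(B)}{H^b},$$
that is,
$$\nu\geq\frac1{bt}\Big(1+te-(1+te)^{1-b}\,\frac{\vol(B)}{H^b}\Big).$$
The right side does not depend on $\mathcal K''$. It tends to $e$ if we first let $B'$ grow and then let $t\to0$. So $\nu\geq e-\varepsilon$ for all quotients once $B'$ is large. As $H_Z\cdot H^{b-1}\leq H^b$, this proves the second assertion.

The first assertion follows in the same way, with $(1,H_Z)$ in place of $(e,D)$ and with $\Pi=\xi=1$.
\end{proof}

\begin{prop}\label{prop:count}
If \eqref{eq:hyp} holds, then $\rho_W\leq\ell-\gamma$.
\end{prop}

\begin{proof}
Let $\sG=\bigoplus\sG_{p,i}$ be the graded ring of $\sP$ for the filtration by $\deg_V$. Taking derivatives of order $i$ embeds $\sG_{p,i}$ in $B_{p-i}\otimes\Sym^iV^\vee$. This makes $\sG$ a subring of $B\otimes\Sym V^\vee$. Put
$$\sG'=\sG\cap(B'\otimes\Sym V^\vee).$$
This ring contains $B'$ and the classes of the $f_j$, and it exhausts $\sG$ as $B'$ grows. Let $\rho'$ be the limit of the average of $Ni/p$ on $\sG'_p$. Since $0\leq i\leq p$, Lemma \ref{lem:NO} (i) shows that $\rho'\to\rho_W$. It is therefore enough to prove that $\rho'\leq\ell-\gamma+O(\varepsilon)$ when $B'$ is as in Proposition \ref{prop:slope}, with a constant depending only on $N$ and $e$.

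Choose general $h_1,\dots,h_{b-1}\in B'$ of a large and divisible degree $\mu$. They cut out a flag of subvarieties of $T$, ending in a smooth curve $C$. Near $C$ the flag is smooth and \eqref{eq:KM} is defined. Put $\kappa=H\cdot C$, and fix a general point $o\in C$. By \cite{Fle}, the Harder-Narasimhan filtration of $\mathcal K$ restricts to that of $\mathcal K|_C$. So Proposition \ref{prop:slope} gives
\begin{equation}\label{eq:mumax}
\mu_{\max}\big(\Sym^k\mathcal K^\vee|_C\big)\leq k\varepsilon\kappa\quad(k\geq0),\qquad H_Z\cdot C\geq(1-\varepsilon)\kappa.
\end{equation}

A non-zero element of $\sG'_{p,i}$ is a section of $\Sym^i\mathcal M^\vee\otimes\OO((p-i)H)$, with $\QQ$-divisors rounded down. We define a valuation on $\sG'$ in three steps.

First, take the successive orders of vanishing $a_1,\dots,a_{b-1}$ along the flag. Dividing by the corresponding powers of the $h_s$ leaves a non-zero section on $C$.

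Second, $\mathcal M^\vee$ contains the subbundle $\bigoplus_j\OO((1-d_j)H_Z)$, which is generically spanned by the classes of the $f_j$. The quotient is $\mathcal K^\vee$. Filter $\Sym\mathcal M^\vee$ by the powers of the ideal generated by this subbundle, and refine by a monomial order. The leading term has an exponent $\beta\in\ZZ_{\geq0}^c$, and it is a non-zero section on $C$ of
$$\Sym^{i-|\beta|}\mathcal K^\vee\otimes\OO\Big(\big(p-i-\mu\sum_{s<b}a_s\big)H-\sum_j(d_j-1)\beta_j\,H_Z\Big).$$

Third, take the order of vanishing $a_b$ of this section at $o$, and then its leading exponent $\alpha\in\ZZ_{\geq0}^q$ in a basis of the fibre of $\mathcal K^\vee$.

The vector $(p,a,\beta,\alpha)$ has $1+b+c+q=N$ coordinates, and $i=|\alpha|+|\beta|$. Ordering first by $i$, and then as above, we obtain a valuation with one-dimensional leaves. Define linear forms
$$\psi_s=\mu a_s\quad(1\leq s<b),\qquad\psi_b=a_b/\kappa,$$
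and define $\psi_0$ by
\begin{equation}\label{eq:sum}
p=i+\sum_{s=0}^b\psi_s+\sum_j\Big(1-\frac1{d_j}\Big)d_j\beta_j.
\end{equation}
The section in the second step spans a line subbundle of degree at least $a_b$. By \eqref{eq:mumax}, this gives $\psi_0\geq-(e+1)\varepsilon p$. The other forms $\psi_s$ and $d_j\beta_j$ are non-negative.

Each of these forms, divided by $p$, has supremum at least $1$. Indeed, $\psi_0=p$ on a general element of $B'_\mu$. For $1\leq s<b$ we have $\psi_s=p$ on $h_s$, and $d_j\beta_j=p$ on the class of $f_j$. For $\psi_b$ we use Riemann-Roch and the surjectivity of $B'_p\to H^0(C,pH)$ for large divisible $p$.

We now average \eqref{eq:sum} and apply Lemma \ref{lem:NO} (ii) to each form. We obtain
$$N\geq\rho'+(b+1)+\gamma-N(e+1)\varepsilon.$$
Since $N-b-1=\ell$, this is the required inequality.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

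The results of section \ref{sec:fields} combine into a bound on the singularities of the ideal $\fa$.

\begin{prop}\label{prop:final}
Suppose that $\delta(X)<1$ and that $X$ is smooth along $Z$. Then
$$\lct(Y,\fa)\leq q+1\qquad\text{and}\qquad(1-\theta)q\leq\theta\gamma.$$
\end{prop}

\begin{proof}
Lemma \ref{lem:upper} gives $\rho_Y\leq\ell-\sum_j1/d_j=q+\gamma$. With Lemma \ref{lem:test}, this proves the second inequality.

Suppose that the first inequality fails. Then $q\geq1$ by Lemma \ref{lem:q}. Lemma \ref{lem:upper} and Proposition \ref{prop:count} give
$$\rho_Y\leq\ell-\gamma-\sum_j1/d_j=q.$$
Lemma \ref{lem:test} then gives $q\leq\theta q$, which is impossible as $\theta<1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:local}]
In the situation of Theorem \ref{thm:local}, Corollary \ref{cor:lct} and Proposition \ref{prop:final} give
$$r-(n+1)\theta=\sigma\leq(1-\theta)(q+1)\leq\theta\gamma+1-\theta.$$
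Hence $\theta\geq(r-1)/(n+\gamma)$. Since $\delta(X)=(n+1)\theta/r$, this is \eqref{eq:main}.

The right side of \eqref{eq:main} is less than $1$, because $r\leq n$. So Theorem \ref{thm:main} is clear if $\delta(X)\geq1$, and otherwise it is a special case of Theorem \ref{thm:local}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
We have $\gamma\leq e/d\leq n/d$, so $(n+1)/(n+\gamma)>d/(d+1)$. The greatest Ricci lower bound of a Fano manifold equals $\min\{\delta(X),1\}$ by \cite{BBJ,CRZ}, which gives the last statement.
\end{proof}

\subsection{Explicit examples}

Theorem \ref{thm:main} is most useful when the index and the codimension both grow with $n$. For a smooth intersection of $c$ quadrics it reads
$$\delta(X)\geq\frac{n-c}{n+1-c}\cdot\frac{n+1}{n+c/2}.$$
If $c/n\to3/4$, the right side tends to $8/11$. For smooth intersections of $c$ cubics with $c/n\to1/4$, the bound tends to $6/7$. Along any sequence with $r\to\infty$ and $c/n\to0$ it tends to $1$, whatever the degrees are.

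The smoothness assumption in Theorem \ref{thm:local} cannot be dropped. Let $X$ be a cone, with vertex $\PP^{r-2}$, over a smooth complete intersection of index one. The order of vanishing along the vertex has log discrepancy $1$ and mass $e+1$. So $\theta\leq1/(e+1)$, and \eqref{eq:main} fails when the multidegree is fixed and $r$ is large.

\subsection{Towards Conjecture \ref{conj}}

The term $\gamma$ enters \eqref{eq:main} only through the bound on $q$. If $q=0$, our proof gives $\delta(X)\geq\frac{r-1}{r}\cdot\frac{n+1}{n}$ in every codimension. The main case left open is therefore that of a foliation of positive rank $q$ with $\lct(Y,\fa)\leq q+1$. The cohomology groups in the proof of Proposition \ref{prop:lift} need not vanish there, and we do not know how to turn a non-zero class into a valuation violating Lemma \ref{lem:star}.

\end{document}
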